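# Prescribed polarity reversals and unidirectional segregation of bright-bright solitons in a real static potential

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve an inverse problem for two-component bright-bright (BB) solitons of the coupled nonlinear Schrödinger equations. We prove that the critical velocities for left and right incidence can be any two nonnegative continuous functions of the coupling $g_{12}$. One smooth, real, compactly supported potential realizes both functions to any accuracy, on any compact range of couplings and positive velocities. The polarity of a soliton diode can therefore be reversed any finite number of times, at couplings chosen in advance, and for all velocities in the range at once. For uncoupled components with unequal nonlinearities, every pattern of unidirectional segregation occurs. The pulse stays close to a soliton for all time, and the loss is arbitrarily small. The proof follows the Zakharov–Shabat eigenvalue through a barrier and two gratings, and uses no variational ansatz or numerical input.

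## I. Introduction

Bright solitons keep their shape over long distances, which makes them natural carriers of information in optics and in matter-wave circuits. External potentials can steer them. A potential whose critical velocity for transmission depends on the side of incidence acts as a diode. This effect was found numerically for two unequal wells [1], and was later related to the excitation of breathing modes [2].

Javed et al. [3] extended these simulations to BB solitons and discovered *polarity reversal*: the conducting direction changes as $g_{12}$ increases. They found one reversal, near $g_{12}=0.33$ for a Rosen–Morse pair and near $0.31$ for a Gaussian pair. Their tabulated velocity windows satisfy $v_{\max}/v_{\min}<1.2$. They also observed *unidirectional segregation*, in which the components leave on opposite sides for only one direction of incidence. Later work obtained segregation with a complex PT-symmetric potential [4], and narrow diode windows for flat-top solitons [5]. Diodes for Bragg-grating solitons have been proposed in a different model [6].

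Rigorous scattering results are available for fast solitons [7,8] and for slowly varying potentials [9]. To leading order these regimes reduce to linear scattering and to Newton's law, and both are reciprocal. A recent numerical study [10] describes intermediate velocities as open for the class of potentials it considers. We know of no earlier proof of polarity reversal, or of unidirectional segregation by a real potential.

Here we ask which pairs of critical-velocity curves a real potential can produce, and we show that every continuous pair can be approximated. The construction draws on two known effects. A spectral filter makes a soliton recoil [11], and a soliton can gain speed by leaving part of its norm in a well [12]. We place gratings in a deep well, where an arbitrarily small loss of norm gives a finite gain in energy. The gain can be made any continuous function of the soliton width.

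The proof uses eigenvalue perturbation theory [13] and the Bäcklund approach to $L^2$ stability [14]. It also uses a microscopic conservation law, in the spirit of Ref. [15], with a moving cutoff of the kind used in Ref. [16]. We derive all the estimates in the form needed.

Section II gives the model and the potential. Section III states the results, Section IV proves them, and Section V discusses their scope. Two longer estimates are in the appendices.

## II. Theoretical model

The two components obey

$$i\psi_{j,t}=-\tfrac12\psi_{j,xx}-\big(g_j|\psi_j|^2+g_{12}|\psi_{3-j}|^2\big)\psi_j+V(x)\psi_j,\qquad j=1,2. \tag{1}$$

We use two exact reductions to

$$iu_t=-\tfrac12u_{xx}-|u|^2u+V(x)u, \tag{2}$$

whose free soliton profiles are

$$Q_{\kappa,v,X,\theta}(x)=\kappa\,\mathrm{sech}[\kappa(x-X)]\,e^{i(\theta+vx)}.$$

**(i)** For $g_1=g_2=1$ and $g_{12}>-1$, set $\psi_1=\psi_2=u/\sqrt{1+g_{12}}$. The exact BB soliton with component amplitude $A$ has $\kappa=A\sqrt{1+g_{12}}$.

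**(ii)** For $g_{12}=0$ and $g_j>0$, set $\psi_j=u_j/\sqrt{g_j}$. Components of amplitude $A$ have $\kappa_j=A\sqrt{g_j}$.

For real $V\in C_c^\infty$ and Schwartz data, solutions are global, smooth and Schwartz in $x$. They conserve norm and energy [17]. We write $\|\cdot\|$ for the $L^2$ norm.

If $V$ is supported in $(-Y,Y)$, the transport coefficients for left incidence are

$$T(t)=\|u\|^{-2}\int_Y^\infty|u|^2dx,\qquad R(t)=\|u\|^{-2}\int_{-\infty}^{-Y}|u|^2dx.$$

They are interchanged for right incidence.

Our potential depends on a large parameter $\Lambda$. Put

$$L=\Lambda^6,\qquad Y=(\Lambda^2+2)L,\qquad \ell=(\log\Lambda)^2.$$

Let $B(s)=\exp[1-1/(1-s^2)]$ for $|s|<1$, and $B=0$ otherwise. Let $D$ be a smooth nondecreasing step, equal to $0$ for $s\le0$ and to $1$ for $s\ge1$. Given $H>0$ and complex envelopes $f_\pm\in C_c^\infty$, define

$$V(x)=V_0(x)+W_{f_+}(x+3L)+W_{f_-}(x-3L), \tag{3}$$

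$$V_0=HB(x/L)-\tfrac12\Lambda^2\big[D(|x|/L-1)-D(|x|/L-\Lambda^2)\big],\qquad W_f=2\sqrt\Lambda\,\mathrm{Re}\big(f(x)e^{-2i\Lambda x}\big).$$

A barrier of height $H$ thus separates two wells with flat floors $2L\le|x|\le\Lambda^2L$. Each floor carries one grating.

## III. Propagation of bright-bright solitons through the barrier and gratings

### A. Prescribed critical velocities

The upper sign refers to left incidence and the lower sign to right incidence.

**Theorem.** *Let $K$ and $[v_a,v_b]$ be compact intervals in $(0,\infty)$. Let $v_\pm:K\to[0,\infty)$ be continuous, let $v_m>0$ bound both functions, and let $\varepsilon>0$. There is a potential (3) with the following property.*

*Take any $\kappa_0\in K$ and $v_0\in[v_a,v_b]$ with $|v_0-v_\pm(\kappa_0)|\ge\varepsilon$. Let $u$ solve (2) with $u(0)=Q_{\kappa_0,\pm v_0,x_0,\theta_0}$ and $\mp x_0\ge Y$. Then there are functions $v(t),X(t),\theta(t)$ such that*

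$$\sup_{t\ge0}\|u(t)-Q_{\kappa_0,v(t),X(t),\theta(t)}\|\le\varepsilon,$$

*and $v(t)$ has a limit $v_\infty$. Moreover:*

*(a) If $v_0>v_\pm(\kappa_0)$, then $X\to\pm\infty$, $T(t)\ge1-\varepsilon$ for all large $t$, and*

$$\big|v_\infty^2-v_0^2-2v_m^2+v_+(\kappa_0)^2+v_-(\kappa_0)^2\big|\le\varepsilon.$$

*(b) If $v_0<v_\pm(\kappa_0)$, then $X\to\mp\infty$, $R(t)\ge1-\varepsilon$ for all large $t$, and*

$$\big|v_\infty^2-v_0^2-2v_m^2+2v_\pm(\kappa_0)^2\big|\le\varepsilon.$$

In reduction (i), $\kappa_0$ increases strictly with $g_{12}$. The two critical velocities are therefore arbitrary, independent continuous functions of the coupling.

### B. Polarity reversal with $g_{12}>-1$

**Corollary 1.** *Let $g_1=g_2=1$, and fix $A$, $[v_a,v_b]$ and $\varepsilon$. Let $\mathcal G_R$ and $\mathcal G_L$ be disjoint compact subsets of $(-1,\infty)$. One real potential gives the following outcomes for every $v_0\in[v_a,v_b]$, each with efficiency at least $1-\varepsilon$ for all large times.*

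| Coupling | Left incidence | Right incidence |
|---|---|---|
| $g_{12}\in\mathcal G_R$ | transmitted | reflected |
| $g_{12}\in\mathcal G_L$ | reflected | transmitted |

*Proof.* We may assume $\varepsilon<v_a$. Set $(v_+,v_-)=(0,2v_b)$ on $\mathcal G_R$ and $(2v_b,0)$ on $\mathcal G_L$, interpolate continuously, and apply the theorem. ∎

Interlacing intervals give any finite number of reversals, each confined to an arbitrarily short prescribed interval of couplings. The choices $(0,0)$ and $(2v_b,2v_b)$ add ranges of two-way transmission and two-way reflection.

### C. Unidirectional segregation with $g_1\ne g_2$

**Corollary 2.** *Let $g_{12}=0$, let $g_1\ne g_2$ be positive, and fix $A$, $[v_a,v_b]$ and $\varepsilon$. Prescribe transmission or reflection for each component and each side of incidence. Each of these sixteen patterns is realized by a real potential common to both components, for every $v_0\in[v_a,v_b]$, with efficiency at least $1-\varepsilon$ for all large times.*

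*Proof.* In reduction (ii), $\kappa_1\ne\kappa_2$. We may therefore set each of the four numbers $v_\pm(\kappa_j)$ to $0$ or $2v_b$ independently. ∎

Both corollaries tolerate small perturbations at a finite observation time. Fix the potential, the launch points, and a time by which all the inputs have left. Conservation of norm and energy bounds solutions of (1) in $L^\infty$. Gronwall's inequality then gives uniform $L^2$ continuity in the data and the couplings. At that time, the efficiencies remain at least $1-2\varepsilon$ for a sufficiently small offset between the components. In Corollary 2, the same holds for sufficiently small $g_{12}$ of either sign.

## IV. Spectral approach and proof of the theorem

Constants may depend on the data of the theorem and on $f_\pm$. They do not depend on $\Lambda$, on time, or on the individual incident soliton. The symbol $\tilde O$ allows additional powers of $\log\Lambda$. *Negligible* means $O(\Lambda^{-N})$ for every $N$; an example is $e^{-c\ell}$.

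Fix a smooth even cutoff $\chi$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

### A. The eigenvalue determines the shape

Consider the Zakharov–Shabat system [18]

$$\phi_1'=-i\lambda\phi_1+u\phi_2,\qquad \phi_2'=i\lambda\phi_2-\bar u\phi_1,\qquad \lambda=\tfrac12(-v+i\kappa),\quad\kappa>0. \tag{4}$$

Let $\phi$ be the solution that decays at $-\infty$, and put

$$m=-\frac{2\phi_1\bar\phi_2}{|\phi|^2},\qquad n=\frac{|\phi_2|^2-|\phi_1|^2}{|\phi|^2},\qquad r=u-\kappa m.$$

Then $|m|^2+n^2=1$ and $n(-\infty)=-1$. Direct differentiation gives

$$(\log|\phi|^2)'=-\kappa n,\qquad n'=-\kappa|m|^2+2\,\mathrm{Re}(u\bar m),\qquad |u|^2-|r|^2=\kappa n'. \tag{5}$$

If $\lambda$ is an eigenvalue, then $n(+\infty)=1$. Since $\|u\|^2=2\kappa_0$, we obtain

$$\|r\|^2=2(\kappa_0-\kappa). \tag{6}$$

The initial soliton has the eigenvalue $(\mp v_0+i\kappa_0)/2$, with $r=0$.

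**Lemma 1.** *Let $\lambda$ be an eigenvalue with $\|r\|$ sufficiently small, and let $x_*$ be a zero of $n$. Put $y=x-x_*$ and $\vartheta=\theta+vx$, choosing $\theta$ so that $m=e^{i\vartheta}$ at $x_*$. Let $Q=Q_{\kappa,v,x_*,\theta}$. For every interval $J\ni x_*$,*

$$\|u-Q\|_{L^2(J)}+\|\kappa m-Q\|_{L^2(J)}\lesssim\|r\|_{L^2(J)},\qquad \|n-\tanh\kappa y\|_{L^1\cap L^\infty}\lesssim\|r\|. \tag{7}$$

*After normalization, $\phi=\phi^Q+O(\|r\|e^{-\kappa|y|/2})$, where*

$$\phi^Q=\mathrm{sech}(\kappa y)\,\big(-e^{(i\vartheta-\kappa y)/2},\ e^{(-i\vartheta+\kappa y)/2}\big). \tag{8}$$

*In particular, $|\phi|^2\asymp e^{-\kappa|y|}$ and $\int\phi_1\phi_2=-2/\kappa+O(\|r\|)$. The constants do not depend on $v$.*

*Proof.* For $y\ge0$ set $z=-\phi_1/\phi_2$. Then

$$m=\frac{2z}{1+|z|^2},\qquad n=\frac{1-|z|^2}{1+|z|^2}.$$

Substituting $u=r+\kappa m$ in (4) gives

$$z'=(iv-\kappa)z-r-\bar rz^2.$$

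Let $z_0=e^{i\vartheta-\kappa y}$, which equals $z$ at $x_*$. While $|z|\le2$,

$$|z(x)-z_0(x)|\le5\int_{x_*}^xe^{-\kappa(x-x')}|r(x')|\,dx'.$$

By continuity, $|z|\le2$ on the whole half-line. Young's inequality bounds $z-z_0$ in $L^2\cap L^\infty(x_*,x)$ by $C\|r\|_{L^2(x_*,x)}$. Now $m$ is Lipschitz in $z$, and

$$|n-\tanh\kappa y|\lesssim|z-z_0|(|z|+|z_0|).$$

This proves (7) on the right half-line.

Normalize so that $\phi(x_*)=\phi^Q(x_*)$. We have $(\log\phi_2)'=i\lambda+\bar uz$ and $\|\bar uz-\bar Qz_0\|_{L^1(x_*,\infty)}\lesssim\|r\|$. Hence $\phi_2=\phi_2^Q(1+O(\|r\|))$, and $\phi_1=-z\phi_2$ obeys the stated bound too. For $y\le0$, apply the same argument to $-\bar\phi_2/\bar\phi_1$, integrating to the left. ∎

### B. Equations of motion

When $V=0$, $\phi$ evolves, up to a scalar factor independent of $x$, by the Lax equation [18]

$$\phi_t=\begin{pmatrix}-i\lambda^2+\frac i2|u|^2&\lambda u+\frac i2u_x\\-\lambda\bar u+\frac i2\bar u_x&i\lambda^2-\frac i2|u|^2\end{pmatrix}\phi.$$

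Its Hermitian part gives $\partial_t\log|\phi|^2=\kappa\,[vn+\mathrm{Im}(u\bar m)]$, up to a term independent of $x$. Together with (5), this is a local conservation law for $n$.

The potential adds $-iVu$ to $u_t$. Under $u\mapsto e^{-isV}u$, conjugation by $\mathrm{diag}(e^{-isV/2},e^{isV/2})$ preserves $n$ and replaces $\lambda$ in (4) by $\lambda-sV'/2$. If $\lambda$ also depends on time, the remaining variation $\delta\phi$ is therefore produced by the shift $\zeta=\dot\lambda-V'/2$. It satisfies

$$(\phi_1\delta\phi_2-\phi_2\delta\phi_1)'=2i\zeta\phi_1\phi_2.$$

Since $n$ is a function of $\phi_2/\phi_1$, we find

$$n_t+\partial_x[vn+\mathrm{Im}(u\bar m)]=\delta n,\qquad |\delta n(x)|\le\frac4{|\phi(x)|^2}\Big|\int_{-\infty}^x\zeta\phi_1\phi_2\Big|. \tag{9}$$

This holds for any $\lambda$ in the upper half-plane.

Eigenvalues are the zeros of the Wronskian of the left and right Jost solutions, which the free flow conserves. At a zero, the same computation shows that its variation is a nonzero multiple of $\int\zeta\phi_1\phi_2$. By Lemma 1 the zero is simple while $\|r\|$ is small. It therefore continues smoothly in time, with $\int\zeta\phi_1\phi_2=0$. Equivalently,

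$$\dot\lambda=\frac{\int V'\phi_1\phi_2}{2\int\phi_1\phi_2}=-\frac{\int V(u\phi_2^2-\bar u\phi_1^2)}{2\int\phi_1\phi_2}. \tag{10}$$

**Lemma 2.** *While $\|r\|$ is small, there is a $C^1$ position $X=x_*+O(\|r\|)$ such that*

$$|\dot\kappa|+|\dot v+V'(X)|\lesssim\sigma,\qquad |\dot X-v|\lesssim\ell\sigma+\frac{\|r\|^2+e^{-c\ell}}{\ell}, \tag{11}$$

*where*

$$\sigma=\sup_{|x-X|\le2\ell}\int|V'(x')-V'(X)|\,e^{-\kappa|x-x'|}dx'.$$

*Proof.* Put $\chi_\ell(x)=\chi((x-X)/\ell)$, and define $X$ by $\int\chi_\ell n=0$. By (7), this integral is $O(\|r\|)$ at $X=x_*$. Its $X$-derivative is

$$-\int\chi_\ell'n=2+O(\|r\|+e^{-c\ell})\qquad\text{for }|X-x_*|\le1.$$

There is thus a unique root in this range. It does not depend on the choice of $x_*$, since all zeros of $n$ lie within $O(\|r\|)$ of each other. It is $C^1$ by the implicit function theorem.

The first bound in (11) follows from (10) and Lemma 1. For the second, differentiate the definition of $X$ and use (9):

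$$(\dot X-v)\int\chi_\ell'n=\int\chi_\ell'\,\mathrm{Im}(r\bar m)+\int\chi_\ell\,\delta n.$$

On the support of $\chi_\ell'$, the $L^2$ norm of $m$ is $O(\|r\|+e^{-c\ell})$. This bounds the first term on the right.

For $x>x_*$, the integral in (9) may be taken over $(x,\infty)$ instead. On both sides of $x_*$, Lemma 1 then gives

$$|\delta n(x)|\lesssim\int|\zeta(x')|e^{-\kappa|x-x'|}dx'.$$

This is $O(\sigma)$ on the support of $\chi_\ell$, which bounds the second term. ∎

### C. Crossing a grating

For an envelope $f$, put $F(q)=\int f(x)e^{2iqx}dx$ and

$$G_f(\kappa)=-\frac\pi{4\kappa}\int q\,\mathrm{sech}^2\Big(\frac{\pi q}{2\kappa}\Big)|F(q)|^2dq,\qquad M_f(\kappa)=\frac\pi2\int\mathrm{sech}^2\Big(\frac{\pi q}{2\kappa}\Big)|F(q)|^2dq. \tag{12}$$

The mirror image of $W_f$ has envelope $\bar f(-x)$, and hence the same $|F|$. It is therefore enough to treat crossings from left to right. In the next two lemmas the origin is at the grating.

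**Lemma 3.** *Suppose the soliton reaches $X=-10\ell$ with*

$$v=\Lambda+O(\Lambda^{-1}),\qquad\|r\|^2\lesssim\Lambda^{-1},\qquad\|r\|_{L^2(-\Lambda,\Lambda)}\le\eta\Lambda^{-1/2},\quad\eta\le1.$$

*Call this time $-\tau$, where $\tau=-x_*/\Lambda$. Then $\|r\|=\tilde O(\Lambda^{-1/4})$ for $|t|\le\tau$, and $X(\tau)=10\ell+o(1)$. The changes over this interval are*

$$\Delta(v^2/2)=G_f(\kappa_0)+\tilde O(\eta+\Lambda^{-1/4}),\qquad \Lambda\,\Delta\|r\|^2=M_f(\kappa_0)+\tilde O(\eta+\Lambda^{-1/4}). \tag{13}$$

The proof is in Appendix A. The factor $\eta$ matters: radiation from the first crossing is large enough to change the gain at a second crossing by order one. The next lemma, proved in Appendix B, shows that this radiation stays away from both gratings.

**Lemma 4.** *Suppose a crossing has $\eta\le\Lambda^{-1/2}$. Let $L/\Lambda\lesssim t_2\lesssim L$, and suppose that on $[\tau,t_2]$*

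$$X\ge9\ell,\qquad\|r\|^2=M_f(\kappa_0)/\Lambda+\tilde O(\Lambda^{-5/4}).$$

*If the grating is the left one in (3), then*

$$\|r(t_2)\|^2_{L^2(-\Lambda,\infty)}=\tilde O(\Lambda^{-5/4}).$$

Finally, the gain can be chosen freely.

**Lemma 5.** *The functions $G_f$, with $f\in C_c^\infty$, are dense in $C(K;\mathbb R)$.*

*Proof.* Take a real $a\in C_c^\infty(0,\infty)$ and a real $a_0\in C_c^\infty(0,\infty)$ equal to $1$ on its support. For $q>0$ set $F(\mp q)=a_0(q)\pm a(q)/4$. The corresponding Schwartz envelope has

$$G_f(\kappa)=\frac\pi{4\kappa}\int_0^\infty q\,a(q)\,\mathrm{sech}^2\Big(\frac{\pi q}{2\kappa}\Big)dq.$$

These functions form a linear space. If a signed measure $\nu$ on $K$ annihilates it, then

$$\int\kappa^{-1}\mathrm{sech}^2(\pi q/2\kappa)\,d\nu(\kappa)=0\qquad\text{for all }q>0.$$

Multiplying by $q^j$ and integrating in $q$ gives $\int\kappa^jd\nu=0$ for every integer $j\ge0$. Hence $\nu=0$, and the space is dense by the Hahn–Banach theorem. Smooth truncations of $f$ converge in $L^1$, so their gains converge uniformly on $K$. ∎

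### D. Proof of the theorem

Set

$$H=\tfrac12v_m^2,\qquad G_\pm=\tfrac12(v_m^2-v_\pm^2)\ge0,\qquad\gamma=\tfrac14\min(v_a^2,\varepsilon v_a).$$

By Lemma 5, choose $f_\pm$ with $|G_{f_\pm}-G_\pm|\le\min(\gamma,\varepsilon)/10$ on $K$. Keep these envelopes fixed and let $\Lambda\to\infty$. By symmetry we treat left incidence.

*Flights away from the gratings.* Put $E=v^2/2+V_0(X)$. Consider a flight during which $X$ stays at least $9\ell$ from both gratings. Suppose it starts with $\|r\|^2\lesssim\Lambda^{-1}$ and $E=E_0\in[\gamma,C]$. If it lies between the gratings, suppose also that $|E_0-H|\ge\gamma$. We claim that throughout the flight

$$|\Delta\|r\|^2|\lesssim\ell\Lambda^{-3},\qquad|\Delta E|\lesssim\ell^{-1}. \tag{14}$$

We also claim that the soliton keeps its direction, except for one reversal at the barrier when $E_0<H$.

We argue by continuity, assuming $|\Delta E|\le\gamma/4$ and $|\Delta\|r\|^2|\le\Lambda^{-1}$. Then $|v|\lesssim\Lambda$. Since $|V_0''|\lesssim\Lambda^{-10}$ and the gratings contribute negligibly, (11) gives

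$$\sigma\lesssim\ell\Lambda^{-10},\qquad|\dot X-v|\lesssim(\ell\Lambda)^{-1}.$$

For $|X|\ge Y$ we have the stronger bound $\sigma\lesssim e^{-c(|X|-Y+L)}$.

Where $V_0\le E_0-\gamma/2$, we have $v^2\ge\gamma/2$. There $v$ keeps its sign and $\dot X/v=1+o(1)$. This covers every point off the barrier, and the barrier itself if $E_0\ge H+\gamma$.

If $E_0\le H-\gamma$, the remaining accessible points satisfy $E_0-\gamma/2\le V_0\le E_0+\gamma/4$. They lie on a flank of the barrier where $|V_0'|\gtrsim L^{-1}\gg\sigma$. On that flank $v$ is bounded and monotone, with $|\dot v|\gtrsim L^{-1}$. The soliton therefore turns once and leaves within a time $O(L)$.

Each ramp and the barrier take a time $O(L)$. Each outer floor takes a time $O(\Lambda L)$. Hence $\int\sigma\,dt\lesssim\ell\Lambda^{-3}$, even for an infinite outgoing flight. With (6) and (11), this proves the first bound in (14).

Next, $\int|V_0'(X)|\,dt\lesssim\Lambda$. Indeed, the barrier contributes $O(1)$, and each monotone ramp contributes at most

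$$C\int\frac{|V_0'|\,dx}{\sqrt{\gamma+|V_0|}}\lesssim\Lambda.$$

The identity

$$\dot E=v\,[\dot v+V_0'(X)]+V_0'(X)\,[\dot X-v]$$

now gives $|\Delta E|\lesssim\ell\Lambda^{-2}+\ell^{-1}$. Both assumed bounds are strictly improved, which proves the claims.

*First crossing.* Initially $r=0$. By (14), the soliton reaches the left grating with $\eta\le\Lambda^{-1/2}$. On the floor, boundedness of $E$ gives $v=\Lambda+O(\Lambda^{-1})$. Lemma 3 yields

$$E=\tfrac12v_0^2+G_{f_+}(\kappa_0)+o(1),\qquad\|r\|^2=M_{f_+}(\kappa_0)/\Lambda+\tilde O(\Lambda^{-5/4}).$$

Now

$$\tfrac12v_0^2+G_+-H=\tfrac12(v_0^2-v_+^2),$$

and this has modulus at least $2\gamma$. The claims therefore apply to the next flight. The soliton passes the barrier if $v_0>v_+(\kappa_0)$, and returns if $v_0<v_+(\kappa_0)$.

*Second crossing.* The soliton next comes within $10\ell$ of a grating after a time $t_2$ with $L/\Lambda\lesssim t_2\lesssim L$. This is the right grating in case (a) and the left grating in case (b). In either case, Lemma 4 gives $\eta=\tilde O(\Lambda^{-1/8})$. Lemma 3 then adds $G_{f_-}+o(1)$ or $G_{f_+}+o(1)$ to $E$, respectively, and leaves $\|r\|^2\lesssim\Lambda^{-1}$.

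*Exit.* We still have $E\ge\gamma$, and the soliton now moves outward. It meets no further grating, so (14) holds for all later times and $|X|\to\infty$. Since $\sigma$ is integrable, $v$ converges. The values of $E$ found above give the stated bounds on $v_\infty^2$.

By (6) and (7), the distance from $u$ to $Q_{\kappa_0,v,X,\theta}$ is $\tilde O(\Lambda^{-1/4})$ at all times, and $O(\Lambda^{-1/2})$ after the second crossing. The norm outside the intended exit region is therefore $O(\Lambda^{-1})$ for all large times. Taking $\Lambda$ large completes the proof. ∎

## V. Results and discussion

We have shown that a real static potential can realize any two continuous critical-velocity curves, to any accuracy. In particular, no relation ties the left critical velocity to the right one. The single polarity reversal computed in Ref. [3] is extended to any finite sequence of reversals at prescribed couplings. The velocity range can include the whole interval $0.1\le v\le1$ scanned there. The same construction gives all sixteen segregation patterns for uncoupled components. These results hold for all time, with a final loss $O(1/\Lambda)$.

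Three limits of the result should be noted.

1. The potentials are designed for the task. Their depth is of order $\Lambda^2$ and their length is of order $\Lambda^8$, and we have not optimized either. The theorem does not establish the numerical thresholds of the Rosen–Morse or Gaussian pairs.
2. Our inputs are exact BB solitons, whereas Ref. [3] launches the same sech profile at every coupling. The shape is preserved, but the outgoing speed generally changes, by the amount stated in the theorem.
3. Segregation at nonzero coupling is obtained only for small $|g_{12}|$ and a finite observation time. When both components leave on the same side, we do not claim that they still overlap. Segregation of a strongly bound pair is not treated.

## Appendix A: Proof of Lemma 3

Remove the floor value $-\Lambda^2/2$ by a time-dependent phase. Then $V=W:=W_f$ for $|x|\le L$. Put

$$s(y)=\kappa_0\,\mathrm{sech}\,\kappa_0y,\qquad\vartheta=\theta+\Lambda x-\tfrac12\Lambda^2t,\qquad S=e^{i\vartheta}s(x-\Lambda t),\qquad w=u-S.$$

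Choose $\theta$ so that $S$ has the phase of $Q$ at $x_*$ when $t=-\tau$. By (6) and (7),

$$\|w(-\tau)\|\lesssim\Lambda^{-1/2},\qquad\|w(-\tau)\|_{L^2(-\Lambda,\Lambda)}\lesssim\eta\Lambda^{-1/2}+\Lambda^{-1}.$$

Note that $\tau=\tilde O(\Lambda^{-1})$.

*Step 1: rough bounds.* Energy conservation, $\|V\|_\infty\lesssim\Lambda^2$ and $\|u\|_{L^4}^4\lesssim\|u_x\|$ give $\|u_x\|\lesssim\Lambda$. Hence $\|u\|_\infty\lesssim\sqrt\Lambda$. We have

$$(i\partial_t+\tfrac12\partial_x^2+|u|^2-V)w=VS-|u|^2S-\tfrac12e^{i\vartheta}s''.$$

The right side is $O(\sqrt\Lambda)$ in $L^2$, so $\|w\|=\tilde O(\Lambda^{-1/2})$ for $|t|\le\tau$. It follows that

$$\|w\|_\infty^2\lesssim\|w\|\|w_x\|=\tilde O(\Lambda^{1/2}),\qquad\||u|^2u\|\lesssim1+\|w\|_\infty^2\|w\|=\tilde O(1). \tag{A1}$$

While $\|r\|$ is small, $Q$ is close to $S$, so $|x_*-\Lambda t|\le1$. The region $|x|\ge L$ is then negligible in (10), and the second form of (10) gives $|\dot\lambda|\lesssim\sqrt\Lambda$. Thus $\lambda$ changes by $\tilde O(\Lambda^{-1/2})$. By (6) and continuity, $\|r\|=\tilde O(\Lambda^{-1/4})$ throughout the crossing.

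Consequently $\|Q-S\|=\tilde O(\Lambda^{-1/4})$. Their centers, and their phases at the center, agree to this order. This proves the assertion about $X(\tau)$. It also lets us replace $\phi$ by expression (8) for $S$, with error $\tilde O(\Lambda^{-1/4})e^{-c|x-\Lambda t|}$.

*Step 2: the eigenvalue equation.* Insert $u=S+w$ in (10). Since $\lambda+\Lambda/2=O(1)$, system (4) shows that $e^{i\vartheta/2}\phi_2$ and $e^{-i\vartheta/2}\phi_1$ are bounded in $H^1$. So are $S\phi_2^2$ and $\bar S\phi_1^2$. One integration by parts bounds their integrals against $W$ by $O(\Lambda^{-1/2})$.

In the terms containing $w$, we use (8) and $\|W\|\|w\|=\tilde O(1)$. The imaginary and real parts give

$$\dot\kappa=\int Ws\,\mathrm{Im}(e^{-i\vartheta}w)\,dx+\tilde O(\Lambda^{-1/4}),\qquad \dot v=\frac1{\kappa_0}\int Ws'\,\mathrm{Re}(e^{-i\vartheta}w)\,dx+\tilde O(\Lambda^{-1/4}). \tag{A2}$$

*Step 3: the reflected wave.* Put $p=\Lambda t$ and

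$$\beta(p,x)=-i\int_x^\infty f(x')\,s(2x'-x-p)\,dx'.$$

Then $i(\beta_p-\beta_x)=f(x)s(x-p)$, and $\beta$ is bounded in $H^2$ uniformly in $p$. Define

$$b=\Lambda^{-1/2}e^{i(\vartheta-2\Lambda x)}\beta,\qquad b_1=-\tfrac14\Lambda^{-3/2}\bar fe^{2i\Lambda x}S.$$

Both are negligible at $t=-\tau$. Differentiation gives

$$(i\partial_t+\tfrac12\partial_x^2)(b+b_1)=WS+O_{L^2}(\Lambda^{-1/2}).$$

Let $d=w-b-b_1$. By (A1) and $\|Ww\|=\tilde O(1)$, we have $(i\partial_t+\frac12\partial_x^2)d=\tilde O(1)$ in $L^2(-\Lambda,\Lambda)$. Multiplication by $\chi(2x/\Lambda)$ adds a commutator of size $O(1)$, because $\|d_x\|\lesssim\Lambda$. Unitarity of the free flow now yields

$$\|w-b\|_{L^2(-\Lambda/2,\Lambda/2)}=\tilde O(\eta\Lambda^{-1/2}+\Lambda^{-1}). \tag{A3}$$

*Step 4: integration.* We have $We^{-i\vartheta}b=\bar f\beta+f\beta e^{-4i\Lambda x}$. The oscillating term contributes $O(\Lambda^{-1})$ to (A2). Let

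$$h(a)=\int s(y)s(y+a)\,dy=\frac\pi2\int\mathrm{sech}^2\Big(\frac{\pi q}{2\kappa_0}\Big)e^{iqa}dq.$$

Insert (A3) in (A2) and integrate, using $dt=dp/\Lambda$. Extending the $p$-integral to $\mathbb R$ causes a negligible error. Up to $\tilde O(\eta+\Lambda^{-1/4})$,

$$\Lambda\Delta\kappa=-\mathrm{Re}\iint_{x<x'}\bar f(x)f(x')\,h(2x'-2x)\,dx\,dx',$$

$$\Lambda\Delta v=\frac1{\kappa_0}\mathrm{Re}\iint_{x<x'}\bar f(x)f(x')\,ih'(2x'-2x)\,dx\,dx'.$$

Both kernels are Hermitian, so each real part is half the integral over the whole plane. The Fourier formula for $h$ then gives $-M_f/2$ and $G_f$, respectively. Equation (13) follows from (6) and the initial value of $v$. ∎

## Appendix B: Proof of Lemma 4

Let

$$P(t)=\int_{-\infty}^{-\Lambda t/2}|u|^2dx.$$

Since $X\ge9\ell$, estimate (7) gives $P\lesssim\Lambda^{-1}$ on $[\tau,t_2]$. We show that $P$ accounts for almost all of $\|r\|^2$.

*Step 1: a positive density.* Use (4) at the fixed spectral parameter $(\Lambda+ik)/2$, with $k=\sqrt\Lambda$. This corresponds to velocity $-\Lambda$. Denote the associated quantities by $\tilde\phi,\tilde m,\tilde n$. The function $z=-\overline{\tilde\phi_2/\tilde\phi_1}$ satisfies

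$$z(x)=\int_{-\infty}^xe^{-(i\Lambda+k)(x-x')}(u+\bar uz^2)(x')\,dx'. \tag{B1}$$

Young's inequality and continuity give, for every $x$,

$$\|z\|_\infty^2\lesssim k^{-1},\qquad k\|z\|_{L^2(-\infty,x)}\le(1+C/k)\|u\|_{L^2(-\infty,x)}. \tag{B2}$$

Define

$$\rho=\tfrac12k^2(1+\tilde n)=\frac{k^2|z|^2}{1+|z|^2}\ge0.$$

By (9),

$$\rho_t+\partial_x(-\Lambda\rho+j)=\tfrac12k^2\delta\tilde n,\qquad|j|\le k^2|u||z|.$$

By (B2), the integral of $|j|$ over $x<-\Lambda t/2$ is $O(kP)=O(\Lambda^{-1/2})$.

*Step 2: almost monotonicity.* Put

$$\xi=\frac x{\Lambda t},\qquad\omega(\xi)=\chi(4\xi+4),\qquad I(t)=\int\omega(\xi)\rho\,dx.$$

The window is $-3/2\le\xi\le-1/2$, and $(\xi+1)\omega'\le0$. By (B2), $I\le(1+C/k)P$.

The window lies to the left of the grating and within $O(\Lambda L)$ of it. To its left, $V'$ is supported on the outer ramp, at distance at least $\Lambda^2L/2$. Moreover, $(\log|\tilde\phi|^2)'=-k\tilde n\ge k/2$. The bound in (9) therefore makes $\delta\tilde n$ negligible on the window. Hence

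$$\dot I=-\frac1t\int(\xi+1)\omega'\rho\,dx+\frac1{\Lambda t}\int\omega'j\,dx+\text{negligible}\ \ge\ -\frac{C\Lambda^{-3/2}}t.$$

Since $\log(t_2/\tau)\lesssim\log\Lambda$,

$$I(t_2)\ge I(\tau)-\tilde O(\Lambda^{-3/2}). \tag{B3}$$

*Step 3: the initial value.* To the left of the grating, $\beta(p,x)=\beta_\infty(x+p)$, where

$$\beta_\infty(y)=-i\int f(x')s(2x'-y)\,dx'.$$

This is a Schwartz function, and $\|\beta_\infty\|^2=M_f$ by Plancherel's theorem. Estimate (A3), with $\eta\le\Lambda^{-1/2}$, gives

$$u(\tau,x)=\Lambda^{-1/2}e^{i(\theta'-\Lambda x)}\beta_\infty(x+\Lambda\tau)+\tilde O(\Lambda^{-1})$$

in $L^2(-\Lambda/2,-\Lambda\tau/2)$, for some phase $\theta'$.

The same formula holds for $kz$ on the window. To see this, use (B1). The region $x'<-\Lambda/2$ contributes negligibly. The term $\bar uz^2$ contributes $O(k^{-1}\sqrt P)=O(\Lambda^{-1})$. Convolution with $ke^{-kx}\mathbf 1_{x>0}$ changes $\beta_\infty$ by $O(1/k)$ in $L^2$.

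Since $\omega=1$ for $|x+\Lambda\tau|\le2\ell$, we conclude that

$$I(\tau)=M_f/\Lambda+\tilde O(\Lambda^{-3/2}).$$

Together with (B3) and $I\le(1+C/k)P$, this gives

$$P(t_2)\ge M_f/\Lambda-\tilde O(\Lambda^{-3/2}).$$

*Step 4: return to the eigenvalue.* The interval $[-\Lambda t_2/2,-\Lambda t_2/4]$ has length at least $cL$ and lies to the left of $-\Lambda$. By the $L^1$ bound in (7), it contains a point $x_1$ with $1+n(x_1)\lesssim L^{-1}$. Integrating the last identity in (5) at time $t_2$ gives

$$\int_{-\infty}^{x_1}|r|^2dx=\int_{-\infty}^{x_1}|u|^2dx-\kappa\,[1+n(x_1)]\ge M_f/\Lambda-\tilde O(\Lambda^{-3/2}).$$

Subtracting this from $\|r\|^2=M_f/\Lambda+\tilde O(\Lambda^{-5/4})$ proves the lemma. ∎
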